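\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amscd}
\usepackage[mathscr]{euscript}
\usepackage{relsize}
\usepackage[bbgreekl]{mathbbol}
\usepackage{hyperref}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\newcommand{\prism}{{\mathlarger{\mathbbl{\Delta}}}}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bq}{\mathbb Q}
\newcommand{\bc}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\bB}{\mathbb B}
\newcommand{\co}{\mathcal O}
\newcommand{\cd}{\mathcal D}
\newcommand{\cn}{\mathcal N}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ct}{\mathcal T}
\newcommand{\cc}{\mathcal C}
\newcommand{\fm}{\mathfrak m}
\newcommand{\X}{\mathscr X}
\newcommand{\dR}{\widehat{\mathrm{dR}}}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\et}{\mathrm{\acute et}}
\newcommand{\proet}{\mathrm{pro\acute et}}
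\newcommand{\mydet}{\mathrm{det}}
\newcommand{\TT}{\langle T\rangle}
\DeclareMathOperator{\fibre}{Fibre}
\DeclareMathOperator{\fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{The de Rham logarithm and a deformation of syntomic cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Flach, Krause and Morin on the de Rham
logarithm: the fundamental fibre square for derived formal schemes, its integral
form in small weight, the local volume computation, and the comparison with the
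Bloch-Kato exponential map. The proof uses neither prismatic cohomology of
filtered rings nor the syntomic logarithm. We replace $\can-\varphi$ by
$\can-T\varphi$ and study a single complex of three terms. We also correct the
statement of the comparison with the exponential map, in which a decomposition
of \'etale cohomology cannot be chosen arbitrarily.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The de Rham logarithm of Flach, Krause and Morin \cite{fkm} is a map from
relative syntomic cohomology to Hodge truncated de Rham cohomology. Their main
theorem says that it is an integral form of the inverse of the Bloch-Kato
exponential map \cite{bk88} and computes its determinant. From this they deduce
Conjecture $C_{EP}(\bq_p(n))$ over every finite extension of $\bq_p$. In this
article we reprove that theorem by a direct computation on semiperfectoid rings.

\subsection{The fundamental fibre square}

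Let $\X$ be a derived $p$-adic formal scheme and $\X/p=\X\otimes^L\bF_p$. For a
functor $G$ write $G(\X)^{\rel}$ for the fibre of $G(\X)\to G(\X/p)$. Syntomic
cohomology is
$$R\Gamma_{\syn}(\X,\bz_p(n))=\fibre\bigl(\can-\varphi\{n\}:
\cn^{\geq n}\prism_\X\{n\}\to\prism_\X\{n\}\bigr).$$
Let $\dR_\X$ be $p$-complete derived de Rham cohomology and
$\dR^{<n}_\X=\dR_\X/\fil^{\geq n}_{Hod}$. Bhatt and Lurie construct an
isomorphism $\beta:\prism_{\X/p}\{n\}\simeq\dR_\X$, and they refine the
composite $\prism_\X\{n\}\to\prism_{\X/p}\{n\}\simeq\dR_\X$ to a filtered map
$$\gamma^{dR}:\cn^{\geq\star}\prism_\X\{n\}\to\fil^{\geq\star}_{Hod}\dR_\X$$
\cite[Thm. 5.4.2, Constr. 5.5.3]{bl}. Both are multiplicative. This gives a
commutative diagram
\begin{equation}\label{square}
\begin{CD}
R\Gamma_{\syn}(\X,\bz_p(n))@>>>R\Gamma_{\syn}(\X/p,\bz_p(n))\\
@VVV@VVV\\
\cn^{\geq n}\prism_\X\{n\}@>>>\cn^{\geq n}\prism_{\X/p}\{n\}\\
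@V\gamma^{dR}VV@VV\beta\circ\can V\\
\fil^{\geq n}_{Hod}\dR_\X@>>>\dR_\X .
\end{CD}
\end{equation}
The outer square is the \emph{fundamental square} of \cite{fkm}, and the map on
its horizontal fibres is the \emph{de Rham logarithm}
$$\log_\X:R\Gamma_{\syn}(\X,\bz_p(n))^{\rel}\to\dR^{<n}_\X[-1].$$
Let $\iota:\dR^{<n,\rel}_\X[-1]\to\dR^{<n}_\X[-1]$ be the natural map.

\begin{theorem}\label{main}
Let $\X$ be a quasi-compact, quasi-separated derived formal scheme.
\begin{enumerate}
\item[a)] The map $\log_\X$ is a rational isomorphism. In fact its fibre is
killed by a power of $p$ that depends only on $p$ and $n$.
\item[b)] If $0<n<p-1$ there is a functorial isomorphism
$$R\Gamma_{\syn}(\X,\bz_p(n))^{\rel}\simeq\dR^{<n,\rel}_\X[-1]$$
whose composite with $\iota$ is $\log_\X$.
\item[c)] Suppose that $\X/\bz_p$ is proper of finite tor-amplitude and that
$(L_{\X/\bz_p})^\wedge_p$ is perfect. Then
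$R\Gamma_{\syn}(\X,\bz_p(n))^{\rel}$, $\dR^{<n}_\X$ and $\dR^{<n}_{\X/p}$ are
perfect over $\bz_p$, the last of them has finite cohomology, and inside
$\mydet^{-1}_{\bq_p}\dR^{<n}_{\X,\bq}$ one has
\begin{multline*}
\mydet_{\bq_p}(\log_{\X,\bq})
\bigl(\mydet_{\bz_p}R\Gamma_{\syn}(\X,\bz_p(n))^{\rel}\bigr)\\
=\mydet_{\bq_p}(\iota_\bq)\bigl(\mydet^{-1}_{\bz_p}\dR^{<n,\rel}_\X\bigr)
\cdot C_\infty(\X,n)^{-1},
\end{multline*}
where
$$C_\infty(\X,n)=\prod_{i\leq n-1;\,j}
(n-1-i)!^{(-1)^{i+j}\dim_{\bq_p}H^j(\X_{\bq_p},L\Omega^i)}.$$
\item[d)] Suppose that $\X$ is smooth and proper over $\co_K$, with $K/\bq_p$
finite, and put $V^i=H^i_{\et}(\X_{\bc_p},\bq_p)$. There is a $G_K$-equivariant
decomposition $R\Gamma_{\et}(\X_{\bc_p},\bq_p)\simeq\bigoplus_iV^i[-i]$
compatible with the de Rham comparison map (Def. \ref{compatible}). For every
such decomposition the square
$$\begin{CD}
R\Gamma_{\syn}(\X,\bz_p(n))^{\rel}@>c_{\et}>>\bigoplus_iR\Gamma(K,V^i(n))[-i]\\
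@V\log_\X VV@AA{\bigoplus_i\exp_{V^i(n)}[-i]}A\\
\dR^{<n}_\X[-1]@>c_{dR}>>\bigoplus_iD_{dR}(V^i(n))/F^{0}[-i-1]
\end{CD}$$
commutes. Here $c_{\et}$ is induced by the \'etale comparison map
$\gamma^{\et}_{\syn}$ of \cite[Thm. 8.3.1]{bl} and the decomposition, and
$c_{dR}$ by the comparison isomorphisms $H^i_{dR}(\X_K/K)\simeq D_{dR}(V^i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
See section \ref{volume} for a) and c), section \ref{small} for b), and section
\ref{bk} for d).
\end{proof}

\begin{remark}(Concerning part d))
The statement in \cite{fkm} puts no condition on the decomposition. Some
condition is needed: already for an elliptic curve there are decompositions for
which the square does not commute (Remark \ref{counter}). For an arbitrary
decomposition we show that it commutes up to an explicit term in the groups
$H^2(K,V^i(n))$; see (\ref{error}).
\end{remark}

\begin{remark}(Previous work)
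The only earlier proof of the whole theorem that we know is the one in
\cite{fkm}. For a) and c) it extends the prismatic cohomology of filtered
$\delta$-pairs of \cite{akn23}, builds a filtered fundamental square, and
introduces a second filtration on which $p$ acts as a shift. A limit process
then produces an isomorphism, the syntomic logarithm, between deep steps of this
filtration on syntomic cohomology and on its additive analogue.

For quasisyntomic rings, versions of a) and b) were first proved by Antieau,
Mathew, Morrow and Nikolaus \cite[Thm. 6.17]{ammn} by means of topological
cyclic homology, following \cite{beil14} and \cite{bek}. Hauck \cite{hauck}
proves a version of a) with coefficients, for smooth proper $\X/\bz_p$, using
the stack $\bz_p^{\mathrm{Syn}}$. He also mentions an unpublished stacky proof
by Lurie, which we have not seen. An analogue of d) for log-syntomic cohomology
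is in \cite{nn}.
\end{remark}

\subsection{A deformation of syntomic cohomology}

Following \cite{fkm}, define additive syntomic cohomology by omitting the
Frobenius:
$$R\Gamma_{\add}(\X,\bz_p(n))=\fibre(\can)
=\bigl(\prism_\X\{n\}/\cn^{\geq n}\bigr)[-1].$$
The additive counterpart of $\log_\X$ is the composite
$$\gamma_\X:R\Gamma_{\add}(\X,\bz_p(n))^{\rel}\xrightarrow{\gamma^{dR}}
\dR^{<n,\rel}_\X[-1]\xrightarrow{\iota}\dR^{<n}_\X[-1].$$
It is easily analyzed using \cite{bl}. We do not construct a map between the
sources of $\log_\X$ and $\gamma_\X$. We join the two maps by a family over
$\Lambda=\bz_p\TT$, the $p$-completion of $\bz_p[T]$.

\begin{theorem}\label{family}
Let $n\geq1$. There are an integer $c=c(p,n)$ and, for every quasi-compact,
quasi-separated derived formal scheme $\X$, a complex of $\Lambda$-modules
$Z(\X)$ with the following properties.
\begin{enumerate}
\item[a)] $Z(\X)/(T-1)\simeq\fibre(\log_\X)$ and
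$Z(\X)/T\simeq\fibre(\gamma_\X)$.
\item[b)] Multiplication by $p^c$ is null on $Z(\X)$.
\item[c)] $Z(\X)$ lies in the thick subcategory generated by the complexes
$(L\Omega^i_\X/p)[T]$, $i\geq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
See section \ref{global}.
\end{proof}

Theorem \ref{main} a) is an immediate consequence. Theorem \ref{main} c) follows
because the Euler characteristic of a perfect complex over $\bF_p[T]$ is the
same at $T=0$ and at $T=1$.

The main point is Theorem \ref{family} b). Locally, prismatic cohomology
contains an element $u$ with $\varphi(u)=u^p$, and passing from $\X$ to $\X/p$
amounts to adjoining the divided powers of $u$. Since $\varphi(u^j/j!)$ is
divisible by $u$ for $j\geq1$, the Frobenius term in $\can-T\varphi\{n\}$ is
killed by $p^n$ on relative cohomology modulo $u$. On the other hand, on the
multiples of a fixed high power of $u$ the Frobenius term is a topologically
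nilpotent perturbation of $\can$. So $\can-T\varphi\{n\}$ behaves like $\can$ up
to bounded torsion.

\begin{remark}(Sources of the ideas)
The strategy of comparing $\log_\X$ with $\gamma_\X$, and the computation of
$C_\infty(\X,n)$ from $\gamma_\X$, are taken from \cite{fkm}. That Frobenius
disappears on the graded pieces of a filtration which it dilates is exploited in
\cite{akn24} and \cite{fkm}, and its use to remove divided powers is a form of
Dwork's trick. Prop. \ref{modp} adds the parameter $T$ to a well known argument
(see \cite[Lemma 7.22]{bms2}, \cite[Sec. 5]{ammn}, \cite[Prop. 7.4.6]{bl}). In
section \ref{small}, the inclusion of the Hodge filtration in the Nygaard
filtration and the passage from level $n$ to level $n+1$ are as in \cite{fkm}.
Section \ref{bk} starts from the observation of \cite[Thm. 7.7]{ammn} that the
fibre square of a perfectoid ring is the fundamental exact sequence.
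\end{remark}

\subsection{Organisation of this article}

Section \ref{prelim} lists what we use about prismatic cohomology and proves two
lemmas. Section \ref{deformation} proves Thm. \ref{family} and deduces Thm.
\ref{main} a) and c). Sections \ref{small} and \ref{bk} treat parts b) and d).
No result of \cite{fkm} is used.

\subsection{Conventions}

Rings are commutative and $p$ is any prime. We write $\cd(R)$ for the
$p$-complete derived $\infty$-category of $R$, and $C/x$ for the cone of $x$ on
a complex $C$. We put
$L\Omega^i_\X=R\Gamma(\X,\bigwedge^iL_{\X/\bz_p})^\wedge_p$. A complex displayed
in square brackets starts in degree $0$. For a short exact sequence
$0\to U\to V\to W\to0$ we identify $\fibre(U\to V)=[U\to V]$ with $W[-1]$, and
the connecting map $W[-1]\to U$ is the projection. This convention is used for
both $\log$ and $\exp$, and shifts are commuted by the Koszul rule.

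Syntomic cohomology vanishes for $n<0$, and for $n=0$ it is the \'etale
cohomology of the special fibre \cite[Secs. 7.4, 8.1]{bl}. Hence for $n\leq0$
the source and target of $\log_\X$ are zero and Thm. \ref{main} is trivial. From
now on $n\geq1$.

\section{Prismatic cohomology of semiperfectoid rings}\label{prelim}

\subsection{Recollections}

Let $\cq$ be the category of $p$-torsion free quasiregular semiperfectoid rings.
We use the following standard facts.

\begin{enumerate}
\item[(P1)] The functors $L\Omega^i$ and $R\Gamma_{\syn}(-,\bz_p(n))$ from
animated rings to $\cd(\bz_p)$ commute with sifted colimits and satisfy
$p$-completely flat descent \cite[Thm. 3.1]{bms2}, \cite[Sec. 7.4]{bl}.

\item[(P2)] For every $\X$ the fibre of
$\gr^m\gamma^{dR}:\gr^m_\cn\prism_\X\{n\}\to L\Omega^m_\X[-m]$ has a functorial
finite filtration with graded pieces
$$\fibre\bigl(j:L\Omega^{m-j}_\X\to L\Omega^{m-j}_\X\bigr)[j-m],
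\qquad j=1,\dots,m$$
\cite[Sec. 4.7, Rem. 5.5.8, proof of Prop. 5.5.12]{bl}.

\item[(P3)] If $S$ is quasiregular semiperfectoid then $\prism_S$ is discrete,
$(\prism_S,I)$ is the initial prism with a map $S\to\prism_S/I$, and this map is
$p$-completely flat \cite[Props. 7.2, 7.10]{bs}. One has
$\cn^{\geq i}\prism_S\{n\}=\varphi^{-1}(I^i)\otimes\prism_S\{1\}^{\otimes n}$
\cite[Sec. 5.6]{bl}. For any prism $(A,I)$ the module $A\{1\}$ is invertible and
compatible with base change, it reduces to $I/I^2$ modulo $I$, and its Frobenius
is an isomorphism $\varphi^*A\{1\}\simeq I^{-1}A\{1\}$ \cite[Sec. 2.5]{bl}.

\item[(P4)] For $S\in\cq$ the complex $L\Omega^i_S[-i]$ is a $p$-completely flat
$S$-module, hence discrete and $p$-torsion free \cite[Lemma 5.14]{bms2}.
\end{enumerate}

Let $S\in\cq$. Then $S/p$ is quasiregular semiperfectoid as well. Put
$$A=\prism_S,\qquad B=\prism_{S/p},\qquad A^i=\cn^{\geq i}A,\qquad
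B^i=\cn^{\geq i}B.$$
By (P4) the quotients $\dR^{<i}_S$ are discrete and $p$-torsion free. They are
quotients of $\dR_S\simeq B$, and we let $F^i\subseteq B$ be the ideals
corresponding under $\beta$ to the Hodge filtration.\footnote{Modulo $p$ the
Hodge filtration is the divided power filtration \cite[Prop. 8.12]{bms2}. So its
steps are discrete and $\dR_S\to\dR^{<i}_S$ is onto.} Since $\beta$ is
multiplicative, it identifies $(B/F^i)\{n\}$ with $\dR^{<i}_S$. The map $A\to B$
sends $A^i$ into both $B^i$ and $F^i$. By (P2) and (P4),
\begin{equation}\label{isog}
A/A^k\to B/F^k\text{ is injective, with cokernel killed by }
\textstyle\prod_{m<k}m!\,.
\end{equation}
In particular $A/A^k$ is $p$-torsion free, and (\ref{isog}) is bijective for
$k\leq p$.

\subsection{Coordinates}

Let $D$ be the $p$-completion of $\bigoplus_{j\geq0}\bz_p\cdot u^j/j!$, with
$\varphi(u)=u^p$. By \cite[Cor. 2.39]{bs} it is the $p$-complete $\delta$-ring
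obtained from $\bz_p[[u]]$ by freely adjoining $u^p/p$.

\begin{lemma}\label{coord}
Let $S\in\cq$. There are $u\in A$, $v\in A^\times$ and a basis $s$ of $A\{1\}$
such that the following hold, where $\xi=u+pv$ and $d=\varphi(\xi)$.
\begin{enumerate}
\item[a)] One has $\varphi(u)=u^p$, $I=(d)$, $\xi\in A^1$, and
$\varphi\{n\}(xs^n)=d^{-n}\varphi(x)s^n$.
\item[b)] $A$ is the $(p,u)$-completion of a free $\bz_p[[u]]$-module,
$B=A\,\widehat\otimes_{\bz_p[[u]]}D$, and $dB=pB$.
\item[c)] The map $A/u\to B/u$ is injective, and $\varphi(B)\subseteq A+uB$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Choose a map to $S$ from a perfectoid ring, with perfect prism $(A_0,I_0)$.
The ideal $I_0$ is principal, so $A_0\{1\}$ is free. If $s$ is a basis then
$\varphi\{1\}(s)=s/d$ for a generator $d$ of $I_0$. Put
$\xi=\varphi^{-1}(d)\in A_0$ and write $\xi=u+pv$ with $u$ a Teichm\"uller
representative. As $\xi$ is distinguished, $v$ is a unit
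\cite[Lemma 2.33]{bs}. Take the images of these elements over $A$.

b) By (P3) the sequence $d,p$ is regular on $A$. Since $A$ is $(p,d)$-complete
and $d\equiv u^p$ modulo $p$, the sequence $p,u$ is regular too. Lifting a basis
of $A/(p,u)$ proves the first claim.

It follows that the $\delta$-ring $B'=A\,\widehat\otimes D$ is the
$p$-completion of a free $D$-module, so it is $p$-torsion free. Recall that if a
distinguished element is divisible by an element of the Jacobson radical, then
the quotient is a unit \cite[Lemma 2.24]{bs}. In $B'$ the element
$d=u^p+p\varphi(v)$ is divisible by $p$, so $dB'=pB'$. Thus $(B',(p))$ is a
prism under $(A,I)$ with a map $S/p\to B'/p$. Conversely, let $(A',dA')$ be a
prism under $(A,I)$ with $p\in dA'$. Then $dA'=pA'$ by the same lemma. So $A'$
is $p$-torsion free and $u^p\in pA'$, and $A\to A'$ extends uniquely to $B'$.
Hence $B'$ is the initial prism of $S/p$, which is $B$.

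c) The augmentation $D\to\bz_p$ gives a retraction $B/u\to A/u$. Every element
of $B$ has the form $\sum_ja_ju^j/j!$ with $a_j\in A$ tending $p$-adically to
$0$, and for $j\geq1$
\[
\varphi\Bigl(\frac{u^j}{j!}\Bigr)
=u\cdot\frac{(pj-1)!}{j!}\cdot\frac{u^{pj-1}}{(pj-1)!}\in uD.\qedhere
\]
\end{proof}

When we argue with a single ring $S$ we fix such a choice and use $s$ to drop
the twist $\{n\}$. We write $\varphi_i=d^{-i}\varphi$ on $A^i$ and $B^i$. The
ideal $\fm=(p,u)$ is stable under $\varphi$ and defines the $(p,I)$-adic
topology.

\subsection{A contraction lemma}

\begin{lemma}\label{contract}
Let $H$ be a derived $\fm$-complete $A$-module, $\Phi:H\to H$ a
$\varphi$-semilinear map and $f\in\fm$. Then $1-f\Phi$ is bijective.
\end{lemma}

\begin{proof}
If $H$ is separated one sums the geometric series. In general put
$f_j=\varphi^j(f)\in\fm$ and $C_j=[H\xrightarrow{1-f_j\Phi}H]$. Since
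$\Phi f_j=f_{j+1}\Phi$, there are chain maps $f_j:C_{j+1}\to C_j$ and
$\Phi:C_j\to C_{j+1}$, and both of their composites are homotopic to the
identity. Hence $C_0\simeq R\varprojlim C_j$ is the fibre of an endomorphism of
$$L=R\varprojlim\bigl(H\xleftarrow{f_0}H\xleftarrow{f_1}\cdots\bigr).$$
The $f_j$ act by zero on the cohomology of the Koszul complex $(H/p)/u$, so
$(L/p)/u=0$. As $L$ is derived $\fm$-complete, $L=0$.
\end{proof}

\section{The deformation}\label{deformation}

\subsection{The complex $Z$}\label{complexZ}

For $S\in\cq$ consider the complexes
\begin{gather*}
N=[A^n\to B^n]\{n\},\qquad P=[A\to B]\{n\},\\
M=[A^n\to B^n\to B/F^n]\{n\}.
\end{gather*}
Thus $N=\cn^{\geq n}\prism_S\{n\}^{\rel}$ and $P=\prism_S\{n\}^{\rel}$, and $M$
is the fibre of the evident map $\lambda:N\to(B/F^n)\{n\}[-1]=\dR_S^{<n}[-1]$.
The maps $\can$ and $\varphi\{n\}$ are chain maps $N\to P$, hence also $M\to P$.

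The lower square of (\ref{square}) consists of discrete groups and induces
$\lambda$ on horizontal fibres. So $\log_S$ is the restriction of $\lambda$ to
$\fibre(\can-\varphi\{n\}:N\to P)$. Likewise $\gamma_S$ is the restriction of
$\lambda$ to
$$\fibre(\can:N\to P)=[A^n\to A\oplus B^n\xrightarrow{x-y}B]\{n\}.$$
Indeed $\gamma_S$ and $\lambda$ send $(x,y)$ to the classes of $x$ and of $y$,
and the projection $B\to B/F^n$ is a homotopy between them. Consequently,
functorially in $S$,
\begin{equation}\label{fibres}
\begin{aligned}
\fibre(\log_S)&\simeq\fibre(\can-\varphi\{n\}:M\to P),\\
\fibre(\gamma_S)&\simeq\fibre(\can:M\to P).
\end{aligned}
\end{equation}

For an $A$-complex $H$ let $H\TT$ be the derived $(p,I)$-completion of $H[T]$.
We extend Frobenius maps by $\varphi(T)=T$. The sequence $p,u$ is regular on
$A^i$. On $A/A^i$, $B^i$ and $B/F^i$ the element $p$ is regular and a power of
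$u$ is divisible by $p$. So for all these modules $H\TT$ is the classical
completion, and it is $p$-torsion free. Parts b) and c) of Lemma \ref{coord}
remain true for $A\TT\to B\TT$: part b) passes to completed direct sums, and c)
was deduced from b).

\begin{definition}
Let $Z\in\Fun(\cq,\cd(\Lambda))$ be given by
$$Z(S)=\fibre\bigl(\can-T\varphi\{n\}:M\TT\to P\TT\bigr).$$
\end{definition}

This is a complex in degrees $0,1,2$, and it involves no choices. Its reductions
modulo $T-1$ and modulo $T$ are the two complexes in (\ref{fibres}).

\subsection{Bounded torsion}

Put $a=n+\sum_{m<n}v_p(m!)$ and $b=a+n$.

\begin{prop}\label{torsion}
For every $S\in\cq$ the cohomology of $Z(S)$ is killed by $p^{(b+1)a+2b}$.
\end{prop}

\begin{proof}
In this proof we apply $\TT$ to all modules without changing the notation.

\emph{Step 1: the map $\can$.} The fibre of $\can:M\to P$ is quasi-isomorphic to
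$$[A/A^n\to B/B^n\oplus B/F^n][-1].$$
By (\ref{isog}) it is a single module $H$ placed in degree $2$. Since
$p^nB\subseteq B^n$, it also follows from (\ref{isog}) that $p^aH=0$. Moreover
$\xi^nH=0$, because $\xi^n$ lies in $B^n$ and in $F^n$. Hence $u^b=(\xi-pv)^b$
kills $H$. Therefore there is a morphism $\psi:P\to M$ in the derived category
of $A$ with $\can\circ\psi=u^b$.

\emph{Step 2: dividing by $u$.} For $j\geq0$ put
$$Z_j=\fibre\bigl(\can-Tu^{(p-1)j}\varphi_n:M\to P\bigr),$$
so that $Z_0=Z(S)$. The element $u$ is regular on all terms of $M$ and $P$. For
submodules of $A$ and $B$ this follows from Lemma \ref{coord} b). For $B/F^n$ it
holds because $p$ is regular and $\xi$ is nilpotent there. Since
$\varphi_n(ux)=u^p\varphi_n(x)$, we get exact sequences of complexes
$$0\to Z_{j+1}\xrightarrow{u}Z_j\to\overline Z_j\to0,\qquad
\overline Z_j=\fibre\bigl(\can-Tu^{(p-1)j}\varphi_n:M/u\to P/u\bigr).$$
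For $j\geq1$ the Frobenius term is zero in $\overline Z_j$. Hence
$\overline Z_j\simeq(H/u)[-2]$, whose cohomology is killed by $p^a$.

\emph{Step 3: the first quotient.} By Lemma \ref{coord} c) the only cohomology
group of $P/u$ is the $A/u$-module $B/(A+uB)$, in degree $1$, and
$d^n\varphi_n(x)=\varphi(x)$ vanishes in this module for all $x\in B^n$. In
$A/u$ the element $d$ is $p$ times a unit. So $p^n\varphi_n$ induces zero from
$H^*(M/u)$ to $H^*(P/u)$, and on these groups
$$p^n(\can-T\varphi_n)=p^n\can.$$
By Step 1 the kernel and cokernel of $\can:H^*(M/u)\to H^*(P/u)$ are killed by
$p^a$. Those of $\can-T\varphi_n$ are therefore killed by $p^{a+n}=p^b$, and the
cohomology of $\overline Z_0$ is killed by $p^{2b}$.

\emph{Step 4: the deep part.} Let $\Phi=Tu^{(p-2)(b+1)}\psi\circ\varphi_n$, an
endomorphism of $M$ in the derived category of $\Lambda$. Then
$$\can-Tu^{(p-1)(b+1)}\varphi_n=\can\circ(1-u\Phi).$$
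The cohomology groups of $M$ are derived $\fm$-complete and $\Phi$ acts on them
semilinearly. By Lemma \ref{contract}, $1-u\Phi$ is an isomorphism. So
$Z_{b+1}\simeq H[-2]$, which is killed by $p^a$.

The complex $Z_0$ is built from
$\overline Z_0,\overline Z_1,\dots,\overline Z_b$ and $Z_{b+1}$, and the bound
follows.
\end{proof}

\subsection{Reduction modulo $p$}

Let $\ct\subseteq\Fun(\cq,\cd(\Lambda))$ be the thick subcategory generated by
the functors $S\mapsto(L\Omega^i_S/p)[T]$. We note that, because
$L_{\bF_p/\bz_p}\simeq\bF_p[1]$, for every $\X$
\begin{equation}\label{hodgemodp}
L\Omega^i_{\X/p}\text{ has a finite filtration with graded pieces }
(L\Omega^{i-j}_\X/p)[j],\quad 0\leq j\leq i.
\end{equation}

\begin{prop}\label{modp}
The functor $Z/p$ lies in $\ct$.
\end{prop}

\begin{proof}
For $C=A$ or $B$ put
$$Y_C=\bigl[C^n\{n\}\TT\xrightarrow{\can-T\varphi\{n\}}C\{n\}\TT\bigr].$$
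Then $Z$ has a filtration with graded pieces $Y_A$, $Y_B[-1]$ and
$\dR^{<n}_S\TT[-2]$. The last of these lies in $\ct$ after reduction modulo $p$,
by the Hodge filtration.

Let $m=2n+1$ and $H_C=C^m\{n\}\TT/p$. We claim that
$\varphi\{n\}:H_C\to C\{n\}\TT/p$ lifts functorially along $\can$ to an
endomorphism $\varphi'$ of $H_C$ for which $1-T\varphi'$ is bijective. Note that
$\varphi_n=d^{n+1}\varphi_m$ on $C^m$. For $C=B$ this is zero modulo $p$, and we
take $\varphi'=0$. For $C=A$ the module $H_A$ is a submodule of $A\{n\}\TT/p$,
since $(A/A^m)\TT$ is $p$-torsion free. It contains all multiples of $u^m$,
since $u\equiv\xi$ modulo $p$. As $d^{n+1}\equiv u^{p(n+1)}$ and
$p(n+1)\geq m+1$, the map $\varphi\{n\}$ sends $H_A$ into $uH_A$. We take
$\varphi'$ to be its restriction, and Lemma \ref{contract} proves the claim.

We obtain a functorial map to $Y_C/p$ from the acyclic complex
$[H_C\xrightarrow{1-T\varphi'}H_C]$. Passing to its cone gives
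$$Y_C/p\simeq\fibre\Bigl(\bigl((C^n/C^m)\{n\}/p\bigr)[T]\to
\bigl((C/C^m)\{n\}/p\bigr)[T]\Bigr).$$
No completion is needed on the right, since a power of $\fm$ kills the
cohomology. Both terms lie in $\ct$ by (P2) for $S$ and $S/p$, together with
(\ref{hodgemodp}).
\end{proof}

\subsection{Globalisation}\label{global}

For a finitely generated polynomial ring $R$ over $\bz$ put
$$S(R)=\bigl(R[x_r^{1/p^\infty}:r\in R]/(x_r-r)\bigr)^\wedge_p.$$
This is a quasisyntomic cover of $R^\wedge_p$, functorial in $R$, and all terms
of its $p$-completed \v Cech conerve $S(R)^\bullet$ lie in $\cq$
\cite[Lemmas 4.28, 4.30]{bms2}. For $G\in\Fun(\cq,\cd(\Lambda))$ put
$G^\natural(R)=\Tot G(S(R)^\bullet)$. Extend $G^\natural$ to animated rings by
sifted colimits, and then to quasi-compact, quasi-separated derived formal
schemes by taking the limit over affine opens. The functor
$G\mapsto G^\natural(\X)$ is exact and $\Lambda$-linear. The same construction
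applies with values in $\cd(\bz_p)$, compatibly with restriction of scalars.

If $G$ is the restriction to $\cq$ of a functor with the properties in (P1),
then $G^\natural$ recovers that functor, naturally in $G$. By (P1) and (P2) this
applies to $R\Gamma_{\syn}$, $R\Gamma_{\add}$ and $\dR^{<n}$, evaluated at $\X$
or at $\X/p$. It therefore applies to the relative versions and to the maps
$\log$, $\gamma$ and $\iota$. The construction also recovers
$\X\mapsto(L\Omega^i_\X/p)[T]$. Indeed direct sums commute with colimits, with
totalizations of uniformly bounded complexes, and with the finite limits that
express Zariski descent for quasi-compact, quasi-separated $\X$.

\begin{proof}[Proof of Theorem \ref{family}]
Put $Z(\X)=Z^\natural(\X)$. Part a) follows from (\ref{fibres}). The functor $Z$
has a Postnikov filtration with three steps. By Prop. \ref{torsion},
multiplication by $p^c$ is thus null on $Z$ in $\Fun(\cq,\cd(\Lambda))$, where
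$c=3((b+1)a+2b)$. This gives b). It also shows that $Z$ is a retract of $Z/p^c$,
which lies in $\ct$ by Prop. \ref{modp}. Hence $Z\in\ct$, which gives c).
\end{proof}

\subsection{The proof of Theorem \ref{main} a) and c)}\label{volume}

Part a) follows from Thm. \ref{family} a) and b).

Let $\X$ be as in c). Pushforward along a proper map of finite tor-amplitude
preserves perfect complexes \cite[Thm. 6.1.3.2]{sag}, so every $L\Omega^i_\X$ is
perfect over $\bz_p$. By (\ref{hodgemodp}) every $L\Omega^i_{\X/p}$ is perfect
with finite cohomology. This proves the assertions about $\dR^{<n}_\X$ and
$\dR^{<n}_{\X/p}$. For a perfect complex $C$ with finite cohomology put
$\chi^\times(C)=\prod_i|H^i(C)|^{(-1)^i}$.

By Thm. \ref{family} c) the cohomology of $Z(\X)$ is bounded, finitely generated
over $\Lambda$ and killed by a power of $p$. Finitely generated
$\bF_p[T]$-modules have finite free resolutions, so $Z(\X)$ is a finite iterated
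extension of shifts of $\bF_p[T]$. The reductions of $\bF_p[T]$ modulo $T-1$ and
modulo $T$ are both $\bF_p$. Hence the fibres of $\log_\X$ and $\gamma_\X$ are
perfect with finite cohomology, and
\begin{equation}\label{constant}
\chi^\times(\fibre(\log_\X))=\chi^\times(\fibre(\gamma_\X)).
\end{equation}
In particular the source of $\log_\X$ is perfect.

We compute the right hand side as in \cite{fkm}, working modulo $\bz_p^\times$.
Let $E(\X)$ be the fibre of $\prism_\X\{n\}/\cn^{\geq n}\to\dR^{<n}_\X$. By (P2)
it is built from the complexes $\fibre(j:L\Omega^i_\X\to L\Omega^i_\X)[-i]$ with
$i\geq0$, $j\geq1$ and $i+j\leq n-1$. For a perfect complex $C$ one has
$\chi^\times(\fibre(j:C\to C))=j^{-\chi(C_\bq)}$. Therefore
$$\chi^\times(E(\X))=\prod_{i\leq n-1}
(n-1-i)!^{-(-1)^i\chi(L\Omega^i_{\X,\bq})}=C_\infty(\X,n)^{-1},$$
and in the same way $\chi^\times(E(\X/p))=1$. The fibre sequence
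$$E(\X)^{\rel}[-1]\to\fibre(\gamma_\X)\to\fibre(\iota)$$
and (\ref{constant}) now give
$$\chi^\times(\fibre(\log_\X))=C_\infty(\X,n)\cdot\chi^\times(\fibre(\iota)).$$
Finally, a rational isomorphism $f:C\to C'$ of perfect complexes carries
$\mydet_{\bz_p}C$ to $\chi^\times(\fibre(f))^{-1}\cdot\mydet_{\bz_p}C'$. Applying
this to $\log_\X$ and to $\iota$ proves c).\qed

\section{The de Rham logarithm for small Tate twist}\label{small}

\subsection{The Hodge and the Nygaard filtration}

\begin{lemma}\label{FinB}
For $S\in\cq$ and $k\leq p-1$ one has $F^k\subseteq B^k$.
\end{lemma}

\begin{proof}
The ideal $pA$ has divided powers and $\xi=u+pv$. So by Lemma \ref{coord} b)
every $x\in B$ can be written as $\sum_ja_j\xi^j/j!$ with $a_j\in A$ tending
$p$-adically to $0$. Let $j\geq k$. Then $\xi^j/j!\in F^k$, because $B/F^k$ is
$p$-torsion free. Also $\xi^j/j!\in B^k$, because $\varphi(\xi^j/j!)=d^j/j!$ and
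$j-v_p(j!)\geq\min(j,p-1)\geq k$. Both ideals are $p$-adically closed. Hence
$x=x'+x''$ with $x'=\sum_{j<k}a_j\xi^j/j!\in A$ and $x''\in F^k\cap B^k$. If
$x\in F^k$ then $x'\in A^k$ by (\ref{isog}), and so $x\in B^k$.
\end{proof}

\subsection{The proof of Theorem \ref{main} b)}

Let $n\leq p-2$ and $S\in\cq$, and put $P^k=[A^k\to F^k]\{n\}$. By (\ref{isog})
the inclusions $P^{n+1}\subseteq P^n\subseteq P$ are quasi-isomorphisms. By
Lemma \ref{FinB}, $P^n$ is a subcomplex of $N$ and $\varphi_{n+1}$ is defined on
$P^{n+1}$.

For $\tau\in\{0,1\}$ the map $\can-\tau\varphi\{n\}:P^n\to P$ is a
quasi-isomorphism. Indeed its restriction to $P^{n+1}$ is
$\can-\tau d\varphi_{n+1}$. On cohomology this is $(1-d\Phi)\circ\can$ with
$\Phi=\tau\varphi_{n+1}\circ\can^{-1}$, and Lemma \ref{contract} applies. It
follows that the projection
$$\fibre(\can-\tau\varphi\{n\}:N\to P)\to N/P^n$$
is a quasi-isomorphism for both values of $\tau$. The map $\lambda$ of section
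\ref{complexZ} factors through $N/P^n$. So we have isomorphisms of functors on
$\cq$
$$R\Gamma_{\syn}(S,\bz_p(n))^{\rel}\xrightarrow{\sim}N/P^n\xleftarrow{\sim}
R\Gamma_{\add}(S,\bz_p(n))^{\rel}\xrightarrow[\sim]{\gamma^{dR}}
\dR^{<n,\rel}_S[-1],$$
compatible with the maps $\log_S$, $\lambda$, $\gamma_S$ and $\iota$ to
$\dR^{<n}_S[-1]$. The last arrow is an isomorphism by (P2) for $S$ and $S/p$,
since all integers $j$ that occur are less than $p$. Applying $(-)^\natural$
finishes the proof.\qed

\section{The Bloch-Kato exponential map}\label{bk}

Let $\X/\co_K$ be smooth and proper, with generic fibre $X=\X_K$. We regard
$\cc=R\Gamma_{\et}(X_{\bc_p},\bq_p)$ and the period rings as objects on the
pro-\'etale site of $\Spa(K)$, so that $R\Gamma(K,-)$ is continuous cohomology.
Let $\epsilon$ be a basis of $\bz_p(1)$ and $t=\log[\epsilon]$. The fundamental
exact sequence is
\begin{equation}\label{fes}
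0\to\bq_p(n)\xrightarrow{\epsilon^{\otimes n}\mapsto t^n}
(B^+_{cris})^{\varphi=p^n}\to B^+_{dR}/F^n\to0.
\end{equation}
Write $\partial$ for its connecting map. After division by $t^n$ it maps to the
sequence $\bq_p\to B_{cris}^{\varphi=1}\to B_{dR}/B^+_{dR}$ that defines the
exponential map \cite[Def. 3.10]{bk88}. Hence $\exp_{V^i(n)}$ is the composite
\begin{multline}\label{expdef}
D_{dR}(V^i(n))/F^0=D_{dR}(V^i)/F^n\\
\to H^0(K,V^i\otimes B^+_{dR}/F^n)\xrightarrow{\partial}H^1(K,V^i(n)).
\end{multline}

\subsection{Decompositions of \'etale cohomology}

We use the following results of $p$-adic Hodge theory.

\begin{enumerate}
\item[(H1)] (\cite[Cor. 6.13, Thm. 8.4]{scholze}) The natural map
$\cc\otimes B^+_{dR}\to R\Gamma(X_{\bc_p,\proet},\bB^+_{dR})$ is a filtered
isomorphism, and $\co\bB^+_{dR}\otimes\Omega^\bullet_X$ is a filtered resolution
of $\bB^+_{dR}$. The inclusion of $\Omega^\bullet_X$ in this resolution gives a
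filtered $K$-linear map
$$\pi:R\Gamma_{dR}(X/K)\to R\Gamma(X_{\proet},\bB^+_{dR})
\simeq R\Gamma(K,\cc\otimes B^+_{dR}).$$
The induced maps $H^i_{dR}(X/K)\to H^0(K,V^i\otimes B^+_{dR})=D_{dR}(V^i)$ are
the de Rham comparison isomorphisms. The Hodge-de Rham spectral sequence
degenerates.

\item[(H2)] (\cite[Thms. 1.1, 1.2]{guoli}) The filtered sheaf $\bB^+_{dR}$ is
the Hodge completed analytic derived de Rham complex of $\widehat\co_X$ over
$K$. The resolution in (H1) is the one defined by the Katz-Oda filtration of the
triple $K\to\co_X\to\widehat\co_X$.

\item[(H3)] (\cite[Ch. II, 1.2.3, 1.4.1]{kato}) Let $V$ be a de Rham
representation and $\chi$ the cyclotomic character. Cup product with $\log\chi$
is an isomorphism $F^mD_{dR}(V)\simeq H^1(K,V\otimes t^mB^+_{dR})$, and the
higher cohomology of $V\otimes t^mB^+_{dR}$ vanishes. The resulting map
$\exp^*:H^1(K,V)\to F^0D_{dR}(V)$ is, up to sign, the transpose of
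$\exp_{V^*(1)}$.
\end{enumerate}

By a decomposition we mean a $G_K$-equivariant isomorphism
$\sigma:\cc\simeq\bigoplus_iV^i[-i]$ that is the identity on cohomology. It
splits the target of $H^i(\pi)$ as
$$H^0(K,V^i\otimes B^+_{dR})\oplus H^1(K,V^{i-1}\otimes B^+_{dR}).$$
Identify $H^i_{dR}(X/K)$ with $D_{dR}(V^i)$. By (H1) and (H3) we then have
\begin{equation}\label{oi}
H^i(\pi)(x)=\bigl(x,\ o_i(x)\cup\log\chi\bigr)
\end{equation}
for a filtered $K$-linear map $o_i:D_{dR}(V^i)\to D_{dR}(V^{i-1})$. In other
words $o_i\in F^0D_{dR}(W_i)$, where $W_i=\Hom(V^i,V^{i-1})$.

\begin{definition}\label{compatible}
The decomposition $\sigma$ is \emph{compatible with the de Rham comparison map}
if $o_i=0$ for all $i$. Equivalently, $\pi$ is the direct sum of the comparison
maps for the individual $V^i$.
\end{definition}

\begin{lemma}\label{exists}
Compatible decompositions exist.
\end{lemma}

\begin{proof}
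The representation $V^i$ is crystalline, and $D_{cris}(V^i)$ is the rational
crystalline cohomology of the special fibre \cite[Thm. 1.1]{bms1}. This is pure
of weight $i$ \cite{km}, \cite{cls}. So $D_{cris}(W_i^*(1))$ is pure of weight
$-1$ and has no nonzero $\varphi$-invariants. By \cite[Cor. 3.8.4]{bk88} it
follows that $H^0(K,W_i^*(1))=0$ and that $\exp_{W_i^*(1)}$ is injective.
Dually, $H^2(K,W_i)=0$ and $\exp^*:H^1(K,W_i)\to F^0D_{dR}(W_i)$ is surjective.

Since $G_K$ has cohomological dimension $2$, the vanishing of the $H^2(K,W_i)$
shows that some decomposition $\sigma$ exists. A class $e_i\in H^1(K,W_i)$ is a
morphism $V^i[-i]\to V^{i-1}[1-i]$. Composing $\sigma$ with the automorphism
$1+\sum_ie_i$ changes $o_i$ by $\pm\exp^*(e_i)$. So the $e_i$ can be chosen to
make every $o_i$ zero.
\end{proof}

\subsection{The fundamental square on the pro-\'etale site}

The next statement is Thm. \ref{main} d) in a form that involves no
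decomposition. Since $L_{\co_K/\bz_p}$ is torsion, we have
$\dR^{<n}_{\X,\bq}=R\Gamma_{dR}(X/K)/F^n$.

\begin{prop}\label{free}
The following square commutes.
$$\begin{CD}
R\Gamma_{\syn}(\X,\bz_p(n))^{\rel}@>\gamma^{\et}_{\syn}>>R\Gamma(K,\cc(n))\\
@V\log_\X VV@AA\partial A\\
\dR^{<n}_\X[-1]@>\pi>>R\Gamma(K,\cc\otimes B^+_{dR}/F^n)[-1]
\end{CD}$$
\end{prop}

\begin{proof}
The affinoid perfectoids $\Spa(R,R^+)$ lying over affine opens of $\X$ form a
basis of $X_{\proet}$. For each of them $R^+\in\cq$, and there is a map
$\Spf(R^+)\to\X$. Given a functor $G$ on formal schemes, let $\widetilde G$ be
the sheaf associated with $\Spa(R,R^+)\mapsto G(R^+)_\bq$. There is a map
\begin{equation}\label{sheafify}
G(\X)\to R\Gamma(X_{\proet},\widetilde G),
\end{equation}
natural in $G$. We identify it in two cases.

For $G=\dR^{<n}$ we have $\widetilde G=\bB^+_{dR}/F^n$ by (H2), and
(\ref{sheafify}) is $\pi$ modulo $F^n$. Indeed the Katz-Oda filtration is
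functorial in the triple, and for $K\to\co_X\to\co_X$ it yields the complex
$\Omega^\bullet_X$. So the map of derived de Rham complexes induced by
$\co_X\to\widehat\co_X$ is the inclusion
$\Omega^\bullet_X\to\co\bB^+_{dR}\otimes\Omega^\bullet_X$.

For $G=R\Gamma_{\syn}(-,\bz_p(n))$ the complex $G(R^+)$ lies in degrees $0$ and
$1$. The map $\gamma^{\et}_{\syn}:G(R^+)\to R\Gamma_{\et}(R,\bz_p(n))$ is
bijective on $H^0$ and injective on $H^1$ (\cite[Thm. 1.8]{bm}; see also
\cite[Thm. 9.4]{bs}). Its target sheafifies to $\widehat\bz_p(n)$. Hence
$\gamma^{\et}_{\syn}$ identifies $\widetilde G$ with $\widehat\bq_p(n)$, and by
functoriality (\ref{sheafify}) becomes $\gamma^{\et}_{\syn}$ for $\X$.

Let $\mathbb U$ be the sheaf attached to $R\Gamma_{\syn}(-/p,\bz_p(n))$. By Thm.
\ref{main} a) for the rings $R^+$, the sheafified fundamental square is
Cartesian. So $\mathbb U$ is discrete, and we have an exact sequence
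\begin{equation}\label{sheaffes}
0\to\widehat\bq_p(n)\to\mathbb U\to\bB^+_{dR}/F^n\to0.
\end{equation}
It is $\widehat\bq_p$-linear because the comparison maps are multiplicative. The
sheafified de Rham logarithm is the identification
$[\widehat\bq_p(n)\to\mathbb U]\simeq(\bB^+_{dR}/F^n)[-1]$ given by this
sequence. Naturality of (\ref{sheafify}) now shows that
$$\gamma^{\et}_{\syn}=\partial_X\circ\pi\circ\log_\X$$
on relative syntomic cohomology, where $\partial_X$ is induced on
$R\Gamma(X_{\proet},-)$ by the connecting map of (\ref{sheaffes}).

It remains to see that $\partial_X=\partial$. For $\X=\Spf(\co_K)$ the sequence
(\ref{sheaffes}) is (\ref{fes}). Indeed for $S=\co_{\bc_p}$ one has
$B=A_{cris}$, and $\varphi\{n\}$ corresponds under $\beta$ to $p^{-n}\varphi$.
The syntomic class with \'etale realization $\epsilon$ is the prismatic
logarithm of $\epsilon$, whose image in $A_{cris}$ is $t$
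\cite[Secs. 2.6, 7.5, Thm. 8.3.1]{bl}. By multiplicativity
$\epsilon^{\otimes n}$ maps to $t^n$. For general $\X$, pullback along
$\X\to\Spf(\co_K)$ and cup product give a $G_K$-equivariant map of fibre
sequences
$$\cc\otimes(\ref{fes})\to R\Gamma(X_{\bc_p,\proet},(\ref{sheaffes})).$$
It is the identity of $\cc(n)$ on the first term and the isomorphism of (H1) on
the third. Applying $R\Gamma(K,-)$ gives $\partial_X=\partial$.
\end{proof}

\subsection{The proof of Theorem \ref{main} d)}

Let $\sigma$ be any decomposition. The degeneration in (H1) gives
$H^i(\dR^{<n}_{\X,\bq})=H^i_{dR}(X/K)/F^n$. For $x$ in this group, (\ref{expdef})
and (\ref{oi}) give
\begin{equation}\label{error}
\partial\pi(x)=\bigl(\exp_{V^i(n)}(x),\ \partial(o_i(x)\cup\log\chi)\bigr)
\in H^1(K,V^i(n))\oplus H^2(K,V^{i-1}(n)).
\end{equation}
Now take $\sigma$ compatible, which is possible by Lemma \ref{exists}. Then the
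second component vanishes, so $\partial\circ\pi$ and
$\bigoplus_i\exp_{V^i(n)}[-i]\circ c_{dR}$ agree on cohomology. Their target is
a complex of $\bq_p$-vector spaces, so they are homotopic. Prop. \ref{free}
completes the proof.\qed

\begin{remark}\label{counter}(The decomposition is not arbitrary)
Let $\X$ be an elliptic curve over $\co_K$, let $n=1$, and let $\sigma$ be
compatible. Choose $0\neq x\in H^1(X,\co_X)=D_{dR}(V^1(1))/F^0$. Then
$\exp(x)\in H^1(K,V^1(1))$ is nonzero. By Tate duality there is a class
$e\in H^1(K,(V^1)^*)=H^1(K,W_1)$ with $e\cup\exp(x)\neq0$ in $H^2(K,\bq_p(1))$.
For the decomposition $(1+e)\circ\sigma$, the class
$c_{\et}(\log^{-1}_{\X,\bq}x)$ has the nonzero component $\pm e\cup\exp(x)$ in
$H^2(K,V^0(1))$. The maps $\exp_{V^i(1)}$ take values in the groups
$H^1(K,V^i(1))$ only. So the square in Thm. \ref{main} d) does not commute for
this decomposition.
\end{remark}

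\end{document}
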